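\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\les}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof for gKdV on $\R$]{A short proof of unconditional well-posedness for generalized KdV type equations on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
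We consider the equation $\p_tu+Lu+\p_xf(u)=0$ on $\R$, where $L$ is a dispersive operator of order $\al+1$ with $1\le\al\le2$. For entire $f$, Molinet and Tanaka proved that it is unconditionally locally well-posed in $H^s(\R)$ when $s>\frac12$ and $s\ge\frac{5-2\al}{4}$. We give a short proof of their theorem, endpoint included. It uses a single low regularity energy estimate, for the difference of two solutions in $H^{-\frac12}(\R)$. The a priori estimate in $H^s(\R)$ then follows by comparing a solution with its own time translates. We need neither Bourgain spaces, nor the Christ--Kiselev lemma, nor a power series expansion of $f$, and the proof applies to every smooth $f$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with real-valued solutions of the Cauchy problem
\begin{align}
 \p_tu+Lu+\p_x(f(u))&=0,\qquad (t,x)\in\R^2,\label{eq1}\\
 u(0,x)&=u_0(x),\qquad x\in\R.\label{initial}
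\end{align}
We fix $\al\in[1,2]$ and make the following assumptions.

\begin{hyp}\label{hyp1}
The operator $L=L_{\al+1}$ has Fourier symbol $-ip(\xi)$. The function $p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real and odd, and for large positive $\xi$ one has $p'(\xi)\sim\xi^\al$ and $p''(\xi)\sim\xi^{\al-1}$.
\end{hyp}

\begin{hyp}\label{hyp2}
The function $f:\R\to\R$ is of class $C^\I$.
\end{hyp}

The generalized Korteweg--de Vries ($\al=2$) and generalized Benjamin--Ono ($\al=1$) equations are the basic examples. Our purpose is to give a simple proof of the main theorem of Molinet and Tanaka \cite{MT25}, where $f$ is assumed in addition to be the sum of an everywhere convergent power series.

\subsection{Previous Results on Well-Posedness}

The classical energy method ignores dispersion and applies in $H^s(\R)$ for $s>\frac32$; see \cite{ABFS,BS}. For $L=\p_x^3$ and power nonlinearities, Kenig, Ponce and Vega \cite{KPV93} reached much lower regularities by a contraction argument. This route is closed for $\al<2$ and $f(u)=u^2$, as shown by Molinet, Saut and Tzvetkov \cite{MST}. For this quadratic nonlinearity, rough data have been treated by means of gauge transforms \cite{Tao,HIKK,IT,AL}.

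Two refinements of the energy method are better suited to general $L$ and $f$. Koch and Tzvetkov \cite{KT} applied Strichartz estimates on time intervals whose length depends on the frequency. Molinet and Vento \cite{MV} exploited the absence of three-wave resonances inside the energy estimate; see also the recent work of Molinet and Zhu \cite{MZ} on the quadratic case in $L^2(\R)$. Combining these ideas, Molinet and Tanaka \cite{MT22,MT3} obtained unconditional well-posedness for $s\ge1-\frac\al4$, $s>\frac12$, on the torus and on the line. In \cite{MT25} they lowered $1-\frac\al4$ to $\frac{5-2\al}4$ on the line.

The proof in \cite{MT25} expands $f$ in a power series. It establishes refined bilinear estimates first for solutions and then for differences, and it carries out two multilinear energy estimates, in $H^s$ and in $H^{s-1}$. Each of these splits into several frequency configurations, some of which rely on the Bourgain space analysis of \cite{MT22,MT3}.

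\subsection{Main Result}

We use the same notions of solution and of well-posedness as \cite{MT25}.

\begin{defn}
For $s>\frac12$, a function $u\in L^\I(]0,T[;H^s(\R))$ is a \emph{solution} of \eqref{eq1}--\eqref{initial} if
\[
 \int_0^T\!\!\int_\R\big[(\phi_t+L\phi)u+\phi_xf(u)\big]dxdt+\int_\R\phi(0,\cdot)u_0\,dx=0
\]
for all $\phi\in C_c^\I(]-T,T[\times\R)$.
\end{defn}

Throughout the paper, $s_0$ is a fixed number such that
\begin{equation}\label{s0}
 \frac12<s_0\le\frac34\qquad\text{and}\qquad s_0\ge\frac{5-2\al}{4}.
\end{equation}

\begin{thm}\label{theo1}
Assume Hypotheses \ref{hyp1}--\ref{hyp2}. There is a smooth decreasing function $g:[0,\I[\to]0,1]$ such that the following holds for all $s\ge s_0$.
\begin{enumerate}
\item If $u_0\in H^s(\R)$ and $\|u_0\|_{H^{s_0}}\le r$, then \eqref{eq1}--\eqref{initial} has a solution $u\in C([0,g(r)];H^s(\R))$.
\item The map $u_0\mapsto u$ is continuous from $\{u_0\in H^s:\|u_0\|_{H^{s_0}}\le r\}$, with the $H^s$ topology, into $C([0,g(r)];H^s(\R))$.
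\item For any $T>0$, there is at most one solution in $L^\I(]0,T[;H^s(\R))$ with a given initial datum.
\end{enumerate}
\end{thm}

\begin{rem}
Taking $s_0=\frac{5-2\al}4$ for $\al<\frac32$, and $s_0$ arbitrarily close to $\frac12$ for $\al\ge\frac32$, we recover all of \cite[Theorem 1.1]{MT25}.
\end{rem}

\subsection{Outline of The Proof}

There are three steps.

\emph{A Strichartz estimate.} We first show that every solution in $L^\I_TH^{s_0}$ lies in $L^2_TB^{1/2}_{\I,2}$. Here we keep the central idea of \cite{MT25}: on time intervals shorter than $N^{\al-2}$, the bilinear estimate allows the low-high interaction at frequency $N$ to be absorbed. We apply it to the linearization $P_Nf(u)=f'(u)P_Nu+\text{remainder}$. The main term is bounded pointwise by $C|uP_Nu|$, and the remainder by a Strichartz norm that is already known. A finite iteration concludes.

\emph{The difference in $H^{-\frac12}$.} The difference $w$ of two solutions satisfies $\p_tw+Lw+\p_x(aw)=0$ with $a$ real. Let $z$ be the positive frequency part of $w$. Up to low frequency terms, the time derivative of $\|w\|_{H^{-1/2}}^2$ is a multiple of
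\[
 \im\int_\R a(z+\bar z)z\,dx=\im\int_\R az^2\,dx .
\]
Two positive frequencies cannot cancel, so $a$ always carries the highest frequency. The configuration that calls for commutator estimates is therefore absent. We linearize $a$ as above, and mollify the resulting coefficient in space and time. The mollified term is nonresonant and is handled by one integration by parts in time. The errors are controlled by the first step. No Strichartz or bilinear estimate is needed for $w$.

\emph{Time translations.} We apply the difference estimate to $u(\cdot+h)$ and $u$. With $U(h)=e^{-hL}$, it gives
\[
 \|(U(h)-1)u(t)\|_{H^{-1/2}}\le2\|(U(h)-1)u_0\|_{H^{-1/2}}+O(h).
\]
For $h\sim N^{-\al-1}$, the left-hand side controls $P_Nu(t)$. This yields the a priori estimate in $H^s$ for $s<\frac32$, frequency by frequency, without a second energy estimate. The classical theory takes over for larger $s$.

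Several of these ideas have precedents. Ifrim and Tataru \cite{IT} measured differences in $H^{-\frac12}$ for the Benjamin--Ono equation. Energy estimates governed by the square of a weak control norm appear in the work of Ai, Ifrim and Tataru \cite{AIT} on water waves. Our use of nonresonance follows \cite{MV}, with integration by parts in time, as in \cite{BIT}, in place of Bourgain spaces. Trading time regularity for space regularity is a device of Kato \cite{Kato} and Pecher \cite{Pecher} for semilinear Schr\"odinger equations. The final limiting argument is the usual one with frequency envelopes \cite{BS,Tao,ABITZ}. No result of \cite{MT22,MT3,MT25} is used.

\subsection*{Plan of This Paper}
Section \ref{sec2} fixes the notation and lists the standard facts we need. The three steps occupy Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Theorem \ref{theo1} is proved in Subsection \ref{subs_proof}.

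\section{Notation, Function Spaces and Basic Estimates}\label{sec2}

\subsection{Notation}

We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $\LR{\xi}=(1+\xi^2)^{1/2}$. The unitary Fourier transform in $x$ is $\hat v$, and the \emph{spectrum} of $v$ is the support of $\hat v$. We set $D_x=-i\p_x$, $D_t=-i\p_t$ and $U(t)=e^{itp(D_x)}$.

Fix an even $\chi\in C_c^\I(]-2,2[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The letters $K,M,N$ denote dyadic numbers $1,2,4,\dots$ Let $P_{\le N}=\chi(D_x/N)$, $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We abbreviate $v_N=P_Nv$, $v_{\le N}=P_{\le N}v$ and $v_{>N}=P_{>N}v$.

Constants may depend on $p$, on $f$ and the other fixed smooth functions involved, and on regularity exponents. They never depend on $T$ or on the dyadic variables. Dependence on a bound $R$ is shown by writing $C_R$ or $\les_R$.

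Replacing $f(u)$ by $f(u)-f(0)-f'(0)u$ and $p(\xi)$ by $p(\xi)-f'(0)\xi$ preserves the equation and the hypotheses. We therefore assume
\[
 f(0)=f'(0)=0 .
\]
We have $|p'(\xi)|\les\LR{\xi}^\al$ and $|p(\xi)|\les\LR{\xi}^{\al+1}$ on $\R$. We fix a dyadic $N_0\ge8$ such that, for $|\xi|\ge N_0/4$ and $|\zeta|\le|\xi|/2$,
\begin{equation}\label{symbol}
 |p(\xi)|\sim|\xi|^{\al+1},\qquad |p''(\xi)|\sim|\xi|^{\al-1},\qquad p'(\xi)-p'(\zeta)\gtrsim|\xi|^\al .
\end{equation}
For the last bound, note that $p'$ is even and eventually increases to $+\I$. Hence $p'(\zeta)\le p'(|\xi|/2)$ for large $|\xi|$, and it remains to integrate $p''$ over $[|\xi|/2,|\xi|]$.

\subsection{Function Spaces}

We write $L^q_IB=L^q(I;B)$ for a time interval $I$, and $L^q_TB$ when $I=[0,T]$. The Besov norms are
\[
 \|v\|_{B^\si_{q,2}}=\big\|N^\si\|v_N\|_{L^q}\big\|_{\ell^2_N},
\]
so that $B^\si_{2,2}=H^\si$. The oscillation of $v$ at scale $N^{-1}$ is measured by
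\[
 m_{N,q}(v)=\sum_M\Big(1\wedge\frac MN\Big)\|v_M\|_{L^q}.
\]
For $0<\si<1$ and $d_M\ge0$, Young's inequality for sequences gives
\begin{equation}\label{young}
 \Big\|N^\si\sum_M\Big(1\wedge\frac MN\Big)d_M\Big\|_{\ell^2_N}\les\|M^\si d_M\|_{\ell^2_M}.
\end{equation}
In particular, $\|N^\si m_{N,q}(v)\|_{\ell^2_N}\les\|v\|_{B^\si_{q,2}}$.

\begin{defn}
Let $0<T\le1$. An \emph{$R$-solution on $[0,T]$} is a solution of \eqref{eq1} with $\|u\|_{L^\I_TH^{s_0}}\le R$.
\end{defn}

\subsection{Basic Estimates}

We use the standard product and composition estimates \cite[Chapter 2]{BCD}. Since $s_0>\frac12$,
\begin{equation}\label{product}
 \|vw\|_{H^{\pm1/2}}\les\|v\|_{H^{s_0}}\|w\|_{H^{\pm1/2}} .
\end{equation}
If $F\in C^\I(\R^d)$, $\si>0$, and $v:\R\to\R^d$ satisfies $\|v\|_{L^\I}\les R$, then
\begin{equation}\label{moser}
 \|F(v)-F(0)\|_{H^\si}\les_R\|v\|_{H^\si}.
\end{equation}

An $R$-solution thus has $\p_tu\in L^\I_TH^{s_0-\al-1}$. After a modification on a null set of times, it is continuous in $H^\si$ for all $\si<s_0$, with $u(0)=u_0$ and $\|u(t)\|_{H^{s_0}}\le R$ for every $t$. It also satisfies Duhamel's formula, whence
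\begin{equation}\label{duhamel}
 \|u(t')-U(t'-t)u(t)\|_{H^{-1/2}}\les_R|t'-t|,\qquad t,t'\in[0,T].
\end{equation}

The next lemma is an elementary form of Bony's linearization \cite{Bony}.

\begin{lem}\label{lem_lin}
Let $F$ and $v$ be as in \eqref{moser}. For $N\ge2$ and $q\in\{2,\I\}$,
\[
 \|P_NF(v)-\nabla F(v)\cdot v_N\|_{L^q}\les_Rm_{N,\I}(v)\,m_{N,q}(v).
\]
\end{lem}

\begin{proof}
The kernel of $P_N$ is $Nk(Ny)$, where $k$ is a Schwartz function with mean zero. Put $\Delta_yv=v(\cdot-y)-v$. The function to be estimated equals
\[
 \int_\R Nk(Ny)\big[F(v+\Delta_yv)-F(v)-\nabla F(v)\cdot\Delta_yv\big]dy,
\]
and the bracket is bounded by $C_R|\Delta_yv|^2$. By Bernstein's inequality,
\[
 \|\Delta_yv\|_{L^q}\les\sum_M(1\wedge M|y|)\|v_M\|_{L^q}\le(1+N|y|)\,m_{N,q}(v).
\]
The lemma follows on integrating in $y$.
\end{proof}

Finally, we recall the classical theory of smooth solutions.

\begin{prop}\label{prop_smooth}
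For $u_0\in H^\I(\R)$, the problem \eqref{eq1}--\eqref{initial} has a unique maximal solution $u\in C([0,T^*[;H^\I(\R))$, which is unbounded in $H^2$ if $T^*<\I$. If $T<T^*$ and $\|u\|_{L^\I_TL^\I}\les R$, then for every integer $k\ge2$,
\begin{equation}\label{classical}
 \|u\|_{L^\I_TH^k}\les\|u_0\|_{H^k}\exp\big(C_R\|\p_xu\|_{L^1_TL^\I}\big).
\end{equation}
\end{prop}

This is the energy method for $\p_tu+f'(u)\p_xu=0$; see \cite[Chapter 16, \S1]{Taylor}, and \cite{ABFS,BS} for dispersive equations. The operator $L$ is skew-adjoint and commutes with derivatives and mollifiers, so it drops out of every estimate in that argument.

\section{The refined Strichartz estimate}\label{sec3}

The following proposition is the only place where the condition $s_0\ge\frac{5-2\al}4$ is used.

\begin{prop}\label{prop_stri}
For every $R>0$ there is $T_1(R)\in]0,1]$ such that any $R$-solution $u$ on $[0,T]$, $T\le T_1(R)$, satisfies
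\begin{align}
 \|u\|_{L^2_TB^{1/2}_{\I,2}}&\les_RT^{\frac14},\label{stri}\\
 \|\p_xu\|_{L^2_TL^\I}&\les_R\|u\|_{L^\I_TH^{4/3}}.\label{lip}
\end{align}
\end{prop}

We first put the usual linear and bilinear estimates (see \cite{KPV91} for the former) in a convenient form. For a compact interval $I$, let
\[
 \|v\|_{Y(I)}=|I|^{-\frac12}\|v\|_{L^2_IL^2}+|I|^{\frac12}\|(\p_t+L)v\|_{L^2_IL^2}.
\]

\begin{lem}\label{lem_free}
Let $N\ge N_0$. If $v$ has spectrum in $\{N/2\le|\xi|\le2N\}$ and $\tilde v$ has spectrum in $\{|\xi|\le N/4\}$, then
\begin{align*}
 \|v\|_{L^2_IL^\I}&\les|I|^{\frac14}N^{\frac{1-\al}4}\|v\|_{Y(I)},\\
 \|v\tilde v\|_{L^2_IL^2}&\les N^{-\frac\al2}\|v\|_{Y(I)}\|\tilde v\|_{Y(I)}.
\end{align*}
\end{lem}

\begin{proof}
Let $\vp,\psi\in L^2$ have their spectra in these two sets, respectively. By \eqref{symbol} and van der Corput's lemma, the kernel of $U(t)$, smoothly localized to $N/4\le|\xi|\le4N$, is $O((|t|N^{\al-1})^{-1/2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give
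\[
 \|U(t)\vp\|_{L^4_tL^\I_x}\les N^{\frac{1-\al}4}\|\vp\|_{L^2}.
\]
On each rectangle $\{N/2\le\pm\xi\le2N,\ |\zeta|\le N/4\}$ we have $p'(\xi)-p'(\zeta)\gtrsim N^\al$. So the map $(\xi,\zeta)\mapsto(\xi+\zeta,p(\xi)+p(\zeta))$ is injective there, with Jacobian of modulus $\gtrsim N^\al$. This change of variables and Plancherel's theorem give
\[
 \|U(t)\vp\;U(t)\psi\|_{L^2_{t,x}}\les N^{-\frac\al2}\|\vp\|_{L^2}\|\psi\|_{L^2}.
\]
Now let $t_1=\min I$ and $h=(\p_t+L)v$. Duhamel's formula shows that
\[
 |v(t)|\le|U(t-t_1)v(t_1)|+\int_I|U(t-t')h(t')|\,dt',\qquad t\in I,
\]
and that $\|v(t_1)\|_{L^2}+\|h\|_{L^1_IL^2}\le2\|v\|_{Y(I)}$. The same holds for $\tilde v$. We conclude by Minkowski's inequality and H\"older's inequality in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_stri}]
The frequencies $N<N_0$ are covered by Bernstein's inequality, which gives $\|u_N\|_{L^2_TL^\I}\les T^{1/2}\|u\|_{L^\I_TL^2}$. Let $N\ge N_0$ and $0\le\be\le\frac12\wedge(\al-1)$.

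\smallskip\noindent
\textbf{Step 1: Short intervals.}
Split $[0,T]$ into $\lceil N^{1-\be}\rceil$ intervals $I$ of equal length $\de$. Then $\frac12TN^{\be-1}\le\de\le TN^{\be-1}$. The finite quantity
\[
 A_N=\|u_N\|_{L^2_TL^2}+\de N\|P_Nf(u)\|_{L^2_TL^2}
\]
satisfies $\sum_I\|u_N\|_{Y(I)}^2\les\de^{-1}A_N^2$. Since $f(u)$ is bounded in $H^{1/2}$ and $\be\le\frac12$, we also have $\|u_{\le N/8}\|_{Y(I)}\les_R1+\de N^{1/2}\le2$. Squaring the estimates of Lemma \ref{lem_free} and summing over $I$, we obtain
\begin{align}
 \|u_N\|_{L^2_TL^\I}&\les T^{-\frac14}N^{\frac{2-\al-\be}4}A_N,\label{linA}\\
 \|u_Nu_{\le N/8}\|_{L^2_TL^2}&\les_R\de^{-\frac12}N^{-\frac\al2}A_N.\label{bilA}
\end{align}
For $\be=0$, \eqref{moser} gives $A_N\les_RT^{1/2}N^{-4/3}\|u\|_{L^\I_TH^{4/3}}$. Since $1+\frac{2-\al}4<\frac43$, \eqref{lip} follows from \eqref{linA}.

\smallskip\noindent
\textbf{Step 2: Absorption.}
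We have $|f'(u)|\les_R|u|$, $\|u_{>N/8}\|_{L^\I}\les m_{N,\I}(u)$ and $\|u_N\|_{L^2}\le m_{N,2}(u)$. Hence Lemma \ref{lem_lin} yields, at each time,
\[
 \|P_Nf(u)\|_{L^2}\les_R\|u_Nu_{\le N/8}\|_{L^2}+m_{N,\I}(u)\,m_{N,2}(u).
\]
By \eqref{bilA}, the first term contributes at most $C_R(\de N^{2-\al})^{1/2}A_N$ to $A_N$. As $\be\le\al-1$, we have $\de N^{2-\al}\le T$, so this contribution is absorbed when $T_1(R)$ is small. Since $\de N\le N^\be$, we are left with
\begin{equation}\label{AN}
 A_N\les_R\|u_N\|_{L^2_TL^2}+N^\be\|m_{N,\I}(u)\,m_{N,2}(u)\|_{L^2_T}.
\end{equation}

\smallskip\noindent
\textbf{Step 3: Iteration.}
Set $S(\si)=\|u\|_{L^2_TB^\si_{\I,2}}$ and $\si_0=s_0-\frac12$. Bernstein's inequality gives $S(\si_0)\les_RT^{1/2}\le T^{1/4}$. Suppose that $S(\si)\les_RT^{1/4}$ for some $\si\in]0,\frac12[$, and take
\[
 \be=\si\wedge(\al-1),\qquad \si'=s_0-\frac{2-\al-\be}4 .
\]
In passing to \eqref{AN} we may keep the sharper bound $\de N\le TN^\be\le TN^\si$. By \eqref{young}, at each time,
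\[
 \sup_NN^\si m_{N,\I}(u)\les\|u\|_{B^\si_{\I,2}}\quad\text{and}\quad\|N^{s_0}m_{N,2}(u)\|_{\ell^2_N}\les R .
\]
Therefore $\|N^{s_0}A_N\|_{\ell^2_N}\les_RT^{1/2}+TS(\si)\les_RT^{1/2}$, and \eqref{linA} gives $S(\si')\les_RT^{1/4}$.

If $\be=\al-1$, then $\si'=s_0-\frac{3-2\al}4\ge\frac12$ by \eqref{s0}, and \eqref{stri} is proved. Otherwise $\be=\si$. Averaging the relations $s_0\ge\frac{5-2\al}4$ and $s_0=\frac12+\si_0$, we then find
\[
 \si'\ge\frac38+\frac{\si_0}2+\frac\si4\ge\si+\frac{\si_0}2 .
\]
Starting from $\si=\si_0$, we thus reach an exponent $\si'\ge\frac12$ in a number of steps bounded in terms of $s_0$.
\end{proof}

\section{Estimate for the difference}\label{sec4}

This section is devoted to the following Lipschitz bound.

\begin{prop}\label{prop_diff}
For every $R>0$ there is $T_2(R)\in]0,T_1(R)]$ such that any two $R$-solutions $u,v$ on $[0,T]$, $T\le T_2(R)$, satisfy
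\[
 \|u-v\|_{L^\I_TH^{-1/2}}\le2\|u(0)-v(0)\|_{H^{-1/2}} .
\]
\end{prop}

Let $V=(u,v)$ be a pair of $R$-solutions on $[0,T]$ with $T\le T_1(R)$, extended by zero for $t\notin[0,T]$. Given $G\in C^\I(\R^2)$, we consider the bounded function $c=G(V)$ on $\R^2$ and its mollifications
\begin{equation}\label{defcK}
 c^K=\chi\Big(\frac{D_t}{\e K^{\al+1}}\Big)\chi\Big(\frac{D_x}{\e K}\Big)c .
\end{equation}
The constant $\e\in]0,1]$ depends only on $p$ and is chosen in the proof of Lemma \ref{lem_nonres}. We first check that $c^K$ is close to $c$.

\begin{lem}\label{lem_moll}
We have $\sum_KK\|c-c^K\|_{L^2_TL^\I}^2\les_R1$.
\end{lem}

\begin{proof}
Put $d_N=\|V_N\|_{L^2_TL^\I}+N^{-1}$. By \eqref{stri}, $\|N^{1/2}d_N\|_{\ell^2_N}\les_R1$. The functions $N^{-\al-1}p(N\xi)\chi(\xi/2)$ are bounded in $H^1(\R)$, so their inverse Fourier transforms are bounded in $L^1(\R)$. Hence $\|LV_N\|_{L^\I}\les N^{\al+1}\|V_N\|_{L^\I}$. Using the equation on $]0,T[$ and $\al\ge1$, we get
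\[
 \|\p_tV_N\|_{L^2_TL^\I}\les_RN^{\al+1}\|V_N\|_{L^2_TL^\I}+N\le N^{\al+1}d_N .
\]
Also $\|\p_xV_N\|_{L^2_TL^\I}\les Nd_N$. For $\tau,y\in\R$, set
\[
 \Delta_{\tau,y}V(t,x)=V(t-K^{-\al-1}\tau,\,x-K^{-1}y)-V(t,x).
\]
We claim that
\begin{equation}\label{incr}
 \|\Delta_{\tau,y}V\|_{L^2_TL^\I}\les_R(1+|\tau|+|y|)\sum_N\Big(1\wedge\frac NK\Big)d_N .
\end{equation}
On the set of $t\in[0,T]$ with $t-K^{-\al-1}\tau\in[0,T]$, this follows from the two derivative bounds for $N\le K$, and from the triangle inequality for $N>K$. The remaining times have measure at most $K^{-2}|\tau|$. They contribute at most $C_RK^{-1}|\tau|^{1/2}$, which is dominated by the term $N=1$.

Let $\rho$ be the kernel of $\chi(D_x/\e)$, a Schwartz function of integral one. Then
\[
 c^K-c=\iint\rho(\tau)\rho(y)\,\Delta_{\tau,y}c\;d\tau dy,\qquad|\Delta_{\tau,y}c|\les_R|\Delta_{\tau,y}V| .
\]
The lemma now follows from \eqref{incr} and \eqref{young} with $\si=\frac12$.
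\end{proof}

Next we show that $c^K$ varies too slowly to create a resonance. Set
\[
 \|h\|_{Z_N}=\|h\|_{L^\I_TL^2}+N^{-1}\|(\p_t+L)h\|_{L^\I_TL^2}.
\]

\begin{lem}\label{lem_nonres}
Let $N\ge K\ge N_0$, and let $h_1,h_2,h_3$ have finite $Z_N$ norms. Assume that $h_1$ has spectrum in $[N/2,2N]$ and $h_2$ has spectrum in $[K/2,2K]$. Then, for $0\le t_0\le T$,
\[
 \Big|\int_0^{t_0}\!\!\int_\R c^Kh_1h_2h_3\,dxdt\Big|\les_RK^{-\frac12}\prod_{j=1}^3\|h_j\|_{Z_N}.
\]
\end{lem}

\begin{proof}
Let $\xi_1\in[N/2,2N]$, $\xi_2\in[K/2,2K]$ and $|\eta|\le2\e K$. Define
\[
 \xi_3=-\xi_1-\xi_2-\eta,\qquad\Omega=p(\xi_1)+p(\xi_2)+p(\xi_3).
\]
Since $p$ is odd,
\[
 -\Omega=\int_0^{\xi_1\wedge\xi_2}\big[p'((\xi_1\vee\xi_2)+\zeta)-p'(\zeta)\big]d\zeta+O(\e KN^\al),
\]
and the integral is $\gtrsim KN^\al$ by \eqref{symbol}. We fix $\e$ so small that
\begin{equation}\label{res}
 |\Omega|\ge4\e KN^\al\ge4\mu,\qquad\text{where }\mu=\e K^{\al+1}.
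\end{equation}

By \eqref{moser}, $c(t)-G(0)$ is bounded in $H^{s_0}$, so its Fourier transform is bounded in $L^1$. Let $\nu$ be the sum of Lebesgue measure and the Dirac mass at $0$, the latter accounting for the constant $G(0)$. We can then write
\[
 c(t,x)=\int e^{ix\eta}\ga(t,\eta)\,d\nu(\eta),\qquad\sup_{t\in\R}\|\ga(t)\|_{L^1(\nu)}\les_R1 .
\]
The function $\ga^*(t,\eta)=\int_\R\mu\LR{\mu(t-t')}^{-2}|\ga(t',\eta)|\,dt'$ obeys the same bound.

Let $\kappa_\Omega$ be the kernel of the multiplier in time with symbol $\frac{\chi(\tau/\mu)}{i(\tau+\Omega)}$. By \eqref{res}, the functions $\chi(\tau)/(1+\mu\tau/\Omega)$ are bounded in $C^2$, and therefore $|\kappa_\Omega(t)|\les|\Omega|^{-1}\mu\LR{\mu t}^{-2}$. Consequently $\Gamma(t)=e^{it\Omega}\big(\kappa_\Omega*\ga(\cdot,\eta)\big)(t)$ satisfies
\[
 \Gamma'(t)=e^{it\Omega}\,\chi(D_t/\mu)\ga(t,\eta),\qquad|\Gamma(t)|\les(KN)^{-1}\ga^*(t,\eta),
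\]
where we used $\al\ge1$. Put $b_j=e^{-itp(\xi_j)}\hat h_j(t,\xi_j)$. The integral in the statement is a constant multiple of
\[
 \iiint\chi\Big(\frac\eta{\e K}\Big)\Big(\int_0^{t_0}\Gamma'\,b_1b_2b_3\,dt\Big)d\xi_1d\xi_2\,d\nu(\eta),
\]
and the inner integral equals $[\Gamma b_1b_2b_3]_0^{t_0}-\int_0^{t_0}\Gamma\,\p_t(b_1b_2b_3)\,dt$. Note that $|\p_tb_j|$ is the modulus of the Fourier transform of $(\p_t+L)h_j$. For fixed $t$ and $\eta$, the Cauchy--Schwarz inequality in $\xi_1$ and then in $\xi_2$ gives
\[
 \iint\big(|b_1b_2b_3|+N^{-1}|\p_t(b_1b_2b_3)|\big)d\xi_1d\xi_2\les K^{\frac12}\prod_{j=1}^3\|h_j\|_{Z_N}.
\]
It remains to use the bound on $\Gamma$, and to integrate in $\eta$ and then in $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_diff}]
Let $w=u-v$ and $X=\|w\|_{L^\I_TH^{-1/2}}<\I$. Then
\[
 \p_tw+Lw+\p_x(aw)=0,\qquad a=F(V):=\int_0^1f'(\theta u+(1-\theta)v)\,d\theta .
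\]
The function $F$ is smooth, real and vanishes at $0$. By \eqref{moser} and \eqref{product},
\begin{equation}\label{aw}
 \|a\|_{L^\I_TH^{s_0}}\les_R1,\qquad\|aw\|_{L^\I_TH^{-1/2}}\les_RX .
\end{equation}

\smallskip\noindent
\textbf{Step 1: The energy identity.}
Since $w$ is real, the energy
\[
 E(t)=2\int_0^\I\frac{|\hat w(t,\xi)|^2}{1\vee\xi}\,d\xi
\]
lies between $\|w(t)\|_{H^{-1/2}}^2$ and $\sqrt2\,\|w(t)\|_{H^{-1/2}}^2$. The function $U(-t)w(t)$ is Lipschitz in $H^{-1/2}$ by \eqref{duhamel}. So $E$ is Lipschitz, and for almost every $t$,
\[
 E'(t)=4\im\int_\R aw\,\overline{\omega}\,dx,\qquad\text{where }\hat\omega=1_{\{\xi>0\}}(1\wedge\xi)\hat w .
\]
Let $K_0\ge N_0$ be a dyadic number to be chosen. Define $\widehat{z_N}=1_{\{\xi>0\}}\widehat{w_N}$ and $z=\sum_{N>K_0}z_N$. The functions $\omega-z$ and $w-z-\bar z$ have spectrum in $[-2K_0,2K_0]$, and their $H^{1/2}$ norms are $O(K_0X)$. By \eqref{product}, we may thus replace $\omega$ by $z$ and $w$ by $z+\bar z$, with an error at most $C_RK_0X^2$. Because $a|z|^2$ is real, we obtain for $0\le t_0\le T$
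\begin{equation}\label{energy}
 E(t_0)\le E(0)+C_RTK_0X^2+4\Big|\int_0^{t_0}\!\!\int_\R az^2\,dxdt\Big| .
\end{equation}

\smallskip\noindent
\textbf{Step 2: The trilinear term.}
For $K\le N$, the product $z_Nz_K$ has spectrum in $[N/2,4N]$. Writing $M\sim N$ for $N/2\le M\le4N$, we deduce that
\[
 \Big|\int_0^{t_0}\!\!\int_\R az^2\,dxdt\Big|\le2\sum_{K_0<K\le N}\ \sum_{M\sim N}\Big|\int_0^{t_0}\!\!\int_\R a_Mz_Nz_K\,dxdt\Big| .
\]
Let $c=\nabla F(V)$, define $c^K$ componentwise by \eqref{defcK}, and decompose
\[
 a_M=c^K\cdot V_M+(c-c^K)\cdot V_M+(a_M-c\cdot V_M).
\]
We call $J_1,J_2,J_3$ the three corresponding sums.

The equations for $V$ and $w$, together with \eqref{moser} and \eqref{aw}, give
\[
 \|V_M\|_{Z_N}\les_RN^{-s_0},\quad\|z_N\|_{Z_N}\les_RN^{\frac12}X,\quad\|z_K\|_{Z_N}\les_RK^{\frac12}X .
\]
Hence, by Lemma \ref{lem_nonres},
\[
 J_1\les_R\sum_{K_0<K\le N}N^{\frac12-s_0}X^2\les K_0^{\frac12-s_0}X^2 .
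\]
For $J_2$, we use the Cauchy--Schwarz inequality, Lemma \ref{lem_moll} and \eqref{stri}:
\begin{align*}
 J_2&\les\int_0^T\Big(\sum_K\|c-c^K\|_{L^\I}\|z_K\|_{L^2}\Big)\Big(\sum_N\sum_{M\sim N}\|V_M\|_{L^\I}\|z_N\|_{L^2}\Big)dt\\
 &\les X^2\int_0^T\Big(\sum_KK\|c-c^K\|_{L^\I}^2\Big)^{\frac12}\|V\|_{B^{1/2}_{\I,2}}\,dt\les_RT^{\frac14}X^2 .
\end{align*}
Finally, $\sum_{K\le N}\|z_Nz_K\|_{L^1}\les NX^2$. So Lemma \ref{lem_lin}, \eqref{young} and \eqref{stri} yield
\[
 J_3\les_RX^2\int_0^T\sum_MM\,m_{M,\I}(V)^2\,dt\les_RT^{\frac12}X^2 .
\]

Inserting these bounds in \eqref{energy} and taking the supremum over $t_0$, we arrive at
\[
 X^2\le\sqrt2\,\|w(0)\|_{H^{-1/2}}^2+C_R\big(K_0^{\frac12-s_0}+TK_0+T^{\frac14}\big)X^2 .
\]
We choose first $K_0$ and then $T_2(R)$ so that the last term is at most $X^2/2$. This proves the proposition.
\end{proof}

\section{A priori estimate}\label{sec5}

We now deduce the a priori estimate from Proposition \ref{prop_diff}. For $k>0$, we introduce the seminorms
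\[
 e_{N,k}(\vp)=\sum_M\min\Big\{\Big(\frac NM\Big)^{\frac12},\Big(\frac MN\Big)^k\Big\}\|P_M\vp\|_{L^2}.
\]
By Young's inequality,
\begin{equation}\label{envelope}
 \|N^se_{N,k}(\vp)\|_{\ell^2_N}\les\|\vp\|_{H^s},\qquad0\le s<k .
\end{equation}

\begin{prop}\label{prop_apri}
Let $u$ be an $R$-solution on $[0,T]$, $T\le T_2(R)$, with initial datum $u_0$. Then, for every $N$,
\begin{equation}\label{apriN}
 \|u_N\|_{L^\I_TL^2}\le Ce_{N,\frac32}(u_0)+C_RN^{\frac12}(T\wedge N^{-2}).
\end{equation}
Consequently, for $0\le s<\frac32$,
\begin{equation}\label{apri}
 \|u\|_{L^\I_TH^s}\le C\|u_0\|_{H^s}+C_RT^{\frac{3-2s}4}.
\end{equation}
The constants $C$ do not depend on $R$.
\end{prop}

\begin{proof}
Let $h=\lambda N^{-\al-1}$, where $\lambda\in]0,1]$ depends only on $p$ and is so small that $h|p(\xi)|\le1$ for $|\xi|\le2N$. Let $t\in[0,T]$. By \eqref{duhamel},
\[
 \|u_N(t)\|_{L^2}\le\|P_Nu_0\|_{L^2}+C_RN^{\frac12}t .
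\]
This is enough if $N<N_0$ or $t\le h$, since then $t\les T\wedge N^{-2}$.

Suppose now that $N\ge N_0$ and $t>h$, so that $h\le T\wedge N^{-2}$. Both $u(\cdot+h)$ and $u$ are $R$-solutions on $[0,T-h]$. Proposition \ref{prop_diff} therefore gives
\[
 \|u(t)-u(t-h)\|_{H^{-1/2}}\le2\|u(h)-u_0\|_{H^{-1/2}} .
\]
Applying \eqref{duhamel} on both sides, we get
\[
 \|(1-U(-h))u(t)\|_{H^{-1/2}}\le2\|(U(h)-1)u_0\|_{H^{-1/2}}+C_Rh .
\]
By \eqref{symbol} and the choice of $h$, we have $|1-e^{-ihp(\xi)}|\sim1$ for $N/2\le|\xi|\le2N$. Moreover, $|e^{ihp(\xi)}-1|\les1\wedge(\LR{\xi}/N)^2$ for all $\xi$, because $\al\ge1$. Thus
\[
 N^{-\frac12}\|u_N(t)\|_{L^2}\les\sum_M\Big(1\wedge\frac MN\Big)^2M^{-\frac12}\|P_Mu_0\|_{L^2}+C_Rh,
\]
which proves \eqref{apriN}. Estimate \eqref{apri} follows from \eqref{envelope} and the bound $\sum_NN^{s+\frac12}(T\wedge N^{-2})\les T^{\frac{3-2s}4}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo1}}\label{subs_proof}

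\begin{proof}
\textbf{Uniqueness.} Two solutions in $L^\I(]0,T[;H^s)$ are bounded in $H^{s_0}$ by some $R$. If their initial data agree, Proposition \ref{prop_diff}, applied on successive intervals of length at most $T_2(R)$, shows that they coincide.

\smallskip\noindent
\textbf{Lifespan of smooth solutions.} Fix $r>0$. Let $C\ge1$ be the constant in \eqref{apri} for $s=s_0$, and put $R=Cr+2$. Choose $T=T(r)\le T_2(R)$ so that the last term of \eqref{apri}, for $s=s_0$, is at most $1$. This time does not depend on $s$.

Let $u_0\in H^\I$ with $\|u_0\|_{H^{s_0}}\le r$, and let $u$ be the solution given by Proposition \ref{prop_smooth}. Consider times $T'\le T$ with $T'<T^*$. If $u$ is an $R$-solution on $[0,T']$, then it is an $(R-1)$-solution there by \eqref{apri}. By continuity, $u$ is an $R$-solution on every such interval. Now \eqref{lip} and \eqref{apri} with $s=\frac43$ give $\|\p_xu\|_{L^1_{T'}L^\I}\les_R1+\|u_0\|_{H^{4/3}}$. By \eqref{classical}, for every integer $k\ge2$,
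\begin{equation}\label{tame}
 \|u\|_{L^\I_{T'}H^k}\le\Lambda\|u_0\|_{H^k},\qquad\Lambda=\exp\big(C_{R,k}(1+\|u_0\|_{H^{4/3}})\big).
\end{equation}
Hence $T^*>T$, and \eqref{tame} holds with $T'=T$.

\smallskip\noindent
\textbf{High frequencies.} For $s<\frac32$, the high frequencies of these solutions are controlled by \eqref{apriN}, and we set $k=\frac32$. For $s\ge\frac32$, we fix an integer $k>s$ and compare $u$ with the smooth solution $\tilde u$ whose datum is $P_{\le N}u_0$. Since $P_{\le N}$ does not increase Sobolev norms, Proposition \ref{prop_diff} and \eqref{tame} give
\begin{equation}\label{apriN2}
\begin{aligned}
 \|u_N\|_{L^\I_TL^2}&\les N^{\frac12}\|u-\tilde u\|_{L^\I_TH^{-1/2}}+N^{-k}\|\tilde u\|_{L^\I_TH^k}\\
 &\les N^{\frac12}\|P_{>N}u_0\|_{H^{-1/2}}+\Lambda N^{-k}\|P_{\le N}u_0\|_{H^k}\les\Lambda\,e_{N,k}(u_0).
\end{aligned}
\end{equation}

\smallskip\noindent
\textbf{Existence and continuity.} Let $B=\{u_0\in H^s:\|u_0\|_{H^{s_0}}\le r\}$. Frequency truncation shows that $B\cap H^\I$ is dense in $B$. Let $u_0^n\in B\cap H^\I$ converge to $u_0$ in $H^s$, and let $u^n$ be the corresponding solutions on $[0,T]$. By \eqref{envelope}, the sequences $(N^se_{N,k}(u_0^n))_N$ converge in $\ell^2$ as $n\to\I$, so their tails are uniformly small. When $s\ge\frac32$, the constants $\Lambda$ are also bounded in $n$. It follows from \eqref{apriN} or \eqref{apriN2} that
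\[
 \lim_{N\to\I}\sup_n\|P_{>N}u^n\|_{L^\I_TH^s}=0 .
\]
For each fixed $N$, Proposition \ref{prop_diff} shows that $(P_{\le N}u^n)_n$ is a Cauchy sequence in $C([0,T];H^s)$. Therefore $u^n$ converges in $C([0,T];H^s)$. In particular it converges uniformly, so its limit is a solution with datum $u_0$.

We have shown that the solution map sends Cauchy sequences of $B\cap H^\I$ to Cauchy sequences of $C([0,T];H^s)$. It thus has a continuous extension to $B$, which is given by the limit just constructed.

To finish, take any smooth decreasing $g>0$ such that $g\le T(n)$ on $[n-1,n]$ for every integer $n\ge1$.
\end{proof}

\end{document}
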